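# Threshold of the Inverse ac Josephson Effect for Every Integer Step at Every Frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

An rf-driven Josephson junction with small damping $\alpha$ can hold a quantized dc voltage at zero bias current. First-order power balance gives the threshold drive amplitude for the fundamental and subharmonic steps, but not for the superharmonic ones. We prove that, for every $n$ and every drive frequency, the threshold of the $n$th step is $\alpha^{1/n}$ times a convergent power series in $\alpha^{2/n}$, and that a stable locked state exists just above it. The leading coefficient is given by quadratures. A positivity argument shows that it is always finite, bounds it in closed form, and yields its exact limit for high-order steps at any voltage. For $n\ge2$ the Bessel-function estimate of this coefficient is exponentially too large at low frequency. The all-frequency law does not extend to all fractional steps: for each of the steps $3/2,5/2,\dots$ it fails at some frequency.

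---

Shapiro steps [1] that extend through zero bias current, the inverse ac Josephson effect of Levinsen *et al.* [2], are the basis of the zero-bias voltage standard [3]. The drive amplitude needed to produce them is usually estimated from a Bessel-function formula, which presupposes a fast or strong drive. Filatrella, Malomed and Parmentier [4] removed this restriction for the fundamental and subharmonic steps by a first-order power balance. On superharmonic steps the first-order input power vanishes, and they left that case open. General bifurcation theory [5,6] shows that the threshold is then governed by the first nonvanishing term of a perturbation series, but does not say which term this is. Here we settle the question for all integer steps, with no excluded frequency. The threshold law is Eq. (5), its coefficient is Eq. (10), and Eq. (15) shows that the coefficient never vanishes on an integer step. Eq. (17) gives a closed form for high-order steps.

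We use the normalized shunted-junction equation

$$\ddot\phi+\alpha\dot\phi+\sin\phi=\Gamma+\gamma\cos\omega t .\tag{1}$$

For coprime positive integers $n,m$, a solution is *locked* on the step $n/m$ if $\phi(t+2\pi m/\omega)=\phi(t)+2\pi n$. Its mean voltage is $V=n\omega/m$. We put $T=2\pi/V$, so that $2\pi m/\omega=nT$. The threshold $\gamma_{thr}$ is the infimum of the amplitudes $\gamma\ge0$ for which a locked solution exists at $\Gamma=0$. Setting $x=\phi-\pi$ and shifting the time origin, we can bring any locked solution to the form

$$\ddot x+\alpha\dot x-\sin x=\Gamma+\gamma\sin(\omega t+\psi),\qquad\langle x-Vt\rangle=0,\tag{2}$$

where brackets denote a time average and $\psi$ is a phase.

The free rotation $x_0(t)$ of mean voltage $V$ has $x_0(0)=0$ and $\dot x_0=p(x_0)$. In the usual notation for elliptic integrals [7], with $\epsilon=2k'/k$,

$$p(x)=\sqrt{\epsilon^2+4\sin^2\frac x2},\qquad V=\frac{\pi}{kK(k)},\qquad I(V)\equiv\frac1{2\pi}\int_0^{2\pi}p\,dx=\frac{4E(k)}{\pi k}.\tag{3}$$

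Thus $\Gamma=\alpha I(V)$ is the McCumber branch at weak damping, and $I(0)=4/\pi$. The nome is $q=\exp[-\pi K(k')/K(k)]$.

We first reduce locking to one scalar equation, in the manner of [5,6]. Write the drive as $-i\omega(ye^{i\omega t}-\tilde ye^{-i\omega t})$, where $y=\gamma e^{i\psi}/2\omega$ and $\tilde y=\bar y$. Regard $\alpha,y,\tilde y$ as independent complex parameters and $\Gamma$ as an unknown. The linearization at $x_0$ is
$$(z,\Gamma)\mapsto\ddot z-z\cos x_0-\Gamma,$$
where $z$ has period $nT$ and zero mean. This map is Fredholm of index zero. If it sends $(z,\Gamma)$ to zero, averaging against $\dot x_0$ gives $\Gamma=0$. Then $z$ is a multiple of $\dot x_0$, because the second solution $\dot x_0\int dt/\dot x_0^2$ is unbounded, and the zero mean forces $z=0$. The implicit function theorem therefore gives a unique locked solution near $x_0$, together with an analytic bias $\Gamma=G(\alpha,y,\tilde y)$.

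For small $\alpha$ and $\gamma$ no zero-bias locked solution is missed. Each has $\dot x=V$ at some instant, so these solutions are uniformly bounded in $C^2$ over a period. Any limit of them as $\alpha,\gamma\to0$ is a free rotation of mean voltage $V$, normalized as in Eq. (2), and so equals $x_0$.

Two symmetries fix the form of $G$. Replacing $x(t)$ by $x(t+T)-2\pi$ multiplies $y$ by the primitive $n$th root of unity $e^{i\omega T}$, and $\tilde y$ by its inverse. Hence $y^j\tilde y^l$ occurs in $G$ only if $n$ divides $j-l$. Replacing $x(t)$ by $-x(-t)$ reverses the signs of $\alpha$, $\psi$ and $\Gamma$. Consequently

$$G=\alpha g+\sum_{l\ge1}\gamma^{ln}\left[S_l\sin(ln\psi)+\alpha R_l\cos(ln\psi)\right],\tag{4}$$

where $g,S_l,R_l$ are real analytic functions of $\alpha^2$ and $\gamma^2$. The power balance $\Gamma V=\alpha\langle\dot x^2\rangle$ at $\gamma=0$ gives $g(0,0)=I(V)$. We define $C_{n,m}(\omega)=S_1(0,0)$.

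Suppose that $C_{n,m}\ne0$, and put $w=\gamma^n$, $\chi=n\psi$. The sum in Eq. (4) is $w\mathcal S$, where $\mathcal S$ is analytic in $\alpha,\gamma^2,w,\chi$ and equals $C_{n,m}\sin\chi$ when the first three arguments vanish. It therefore has just one maximum and one minimum in $\chi$, both nondegenerate. The minimum value $-M(\alpha,\gamma^2,w)$ is analytic, with $M(0,0,0)=|C_{n,m}|$. Since $\mathcal S$ is invariant under $(\alpha,w,\chi)\to(-\alpha,-w,\pi-\chi)$, the function $M$ is even in the pair $(\alpha,w)$.

The mean of $G$ over $\psi$ is positive, so $G$ has a zero exactly when $\gamma^nM/g\ge\alpha$. For small $\alpha$ the left side increases strictly with $\gamma$ on a fixed interval $[0,\gamma_0]$. With $\alpha=a^n$ and $\gamma=a\rho$, equality reads $\rho^nM=g$. This equation is analytic and even in $a$, and has a simple positive root at $a=0$. Hence

$$\gamma_{thr}=\left[\frac{4\alpha E(k)}{\pi k\,|C_{n,m}|}\right]^{1/n}\left(1+c_1\alpha^{2/n}+c_2\alpha^{4/n}+\cdots\right),\tag{5}$$

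and the series converges for small $\alpha$. If instead $C_{n,m}=0$ and $n\ge2$, Eq. (4) gives $G-\alpha g=O(\alpha\gamma^n+\gamma^{n+2})$, so that for small $\alpha$

$$\gamma_{thr}\ge c\,\alpha^{1/(n+2)},\qquad c>0.\tag{6}$$

When Eq. (5) applies and $\gamma_{thr}<\gamma<\gamma_0$, the function $G$ has two zeros in $\chi$, with opposite slopes. Their stability follows from the periodic function $\xi=\dot x-\omega\,\partial_\psi x$, which is close to $\dot x_0$ and hence positive. It obeys
$$\ddot\xi+\alpha\dot\xi-\xi\cos x=\Delta,\qquad\Delta=-\omega\,\partial_\psi G.$$
A small perturbation $\xi z$ of the locked solution therefore satisfies $\frac{d}{dt}(e^{\alpha t}\xi^2\dot z)=-\Delta e^{\alpha t}\xi z$. The Floquet multipliers are close to $1$, their product is $e^{-\alpha nT}$, and one of them equals $1$ if $\Delta=0$. One iteration in $\Delta$ gives
$$(1-\lambda_1)(1-\lambda_2)=\Delta\left[\int_0^{nT}\xi\,dt\int_0^{nT}\xi^{-2}dt+O(\alpha+|\Delta|)\right].$$
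Thus the solution with $\Delta>0$ is asymptotically stable, and the other is a saddle.

To calculate $C_{n,m}$ we set $\alpha=\tilde y=0$. Then $G=\Gamma_ny^n+O(y^{2n})$, with $\Gamma_n=-\frac i2(2\omega)^nC_{n,m}$. For $1\le j<n$, define $2\pi$-periodic functions $f_j(x)$ by

$$(pf_j)'+ij\omega f_j=Q_j'+i\omega\delta_{j1},\qquad Q_j=\frac12\sum_{l=1}^{j-1}f_lf_{j-l}.\tag{7}$$

The second formula also defines $Q_n$. Regarding functions of $x$ as functions of $t$ through $x=x_0(t)$, the unique solution is

$$pf_j=Q_j+\frac{i\omega}{1-e^{-ij\omega T}}\int_0^Te^{-ij\omega\tau}\,[\delta_{j1}p-jQ_j](t-\tau)\,d\tau .\tag{8}$$

Now let $P(x,t)=p(x)-\sum_{j<n}y^je^{ij\omega t}f_j(x)$, and put $\eta=\dot x-P(x,t)$ along the locked solution. Using $pp'=\sin x$ and Eq. (7), we find

$$\dot\eta+P_x\eta=y^n\left[\Gamma_n-e^{in\omega t}(Q_n'+i\omega\delta_{n1})\right]+O(y^{n+1}).\tag{9}$$

At $y=0$ we have $\eta=0$ and $P_x=\dot p/p$. If the first nonzero Taylor coefficient $\eta_j$ had $j<n$, it would be a multiple of $1/p$. This contradicts the symmetry $\eta_j(t+T)=e^{ij\omega T}\eta_j(t)$, so $\eta=O(y^n)$. Multiplying the order $y^n$ of Eq. (9) by $p$ and integrating over $[0,T]$ gives

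$$C_{n,m}=\frac{\omega}{\pi(2\omega)^n}\int_0^Te^{in\omega t}\,[nQ_n-\delta_{n1}p]\,dt .\tag{10}$$

For $n=1$, the Fourier series of the dn function [7] yields $C_{1,m}=(-1)^{m+1}2q^m/(1+q^{2m})$. The leading term of Eq. (5) is then the threshold of [4], and its relative error is only $O(\alpha^2)$.

For $n\ge2$ the integrand of Eq. (10) is complex and oscillatory, and the difficulty is to show that the integral cannot vanish. We do this by expanding in harmonics of $x$. Write $f=\sum_r\hat f(r)e^{irx}$, let $\Pi$ delete the mean, and write $f\succeq0$ if all $\hat f(r)\ge0$. Products preserve this property, and for such $f$ the supremum norm is $\|f\|=f(0)=\sum_r\hat f(r)$.

Call $u(x)$ *admissible* if it is positive, even and analytic, with $\hat u(r)<0$ for all $r\ne0$. The binomial expansion of $p=(2/k)\sqrt{1-k^2\cos^2(x/2)}$ shows that $p$ is admissible. For admissible $u$ define

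$$A[u,\nu]_{rr'}=\hat u(r-r')+\frac\nu r\,\delta_{rr'}\quad(r,r'\ne0),\qquad\Omega[u]=2\pi\Big/\int_0^{2\pi}\frac{dx}u .\tag{11}$$

This matrix is bounded and symmetric, and its off-diagonal entries are negative. For $f$ of zero mean, $A[u,\nu]f=\Pi Q$ is the Fourier form of $(uf)'+i\nu f=Q'$. We need three properties.

(a) If $0\le\nu<\Omega$, the inverse of $A$ has nonnegative entries, and
$$\|A^{-1}\Pi Q\|\le\frac{2\Omega}{(\Omega-\nu)\min u}\,\|Q\|.\tag{12}$$

(b) If $\nu=\Omega$, the null vector $h=u^{-1}\exp(-i\Omega\int_0^xdx/u)$ has $\hat h(r)>0$ for all $r\ne0$.

(c) If $\nu>\Omega$, the quadratic form of $A$ takes negative values.

The proofs are those familiar for Stieltjes matrices [8]. As an operator on $\ell^2$, $A[u,0]\ge\min u$, and the term $\nu/r$ is compact. Thus $A$ stays positive definite as $\nu$ increases, until $(uf)'+i\nu f=0$ acquires a periodic solution. This first happens at $\nu=\Omega$. Below that value, write $A=c-N$ with $c$ larger than the operator norm of $A$. Then $N$ has nonnegative entries and norm less than $c$, so $A^{-1}=\sum_lN^l/c^{l+1}$ has nonnegative entries. The quadrature used in Eq. (8) gives $|uf|\le(1+\pi a/\sin\pi a)\|Q\|$, with $a=\nu/\Omega$. Since $\sin\pi a\ge\pi a(1-a)$, Eq. (12) follows.

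At $\nu=\Omega$ the quadratic form is nonnegative and vanishes on $h$, which has zero mean and real Fourier coefficients. If two coefficients had opposite signs, taking absolute values would make the form negative. Their sum is $h(0)>0$, and a vanishing coefficient is excluded by the corresponding row of $Ah=0$. This proves (b). The form evaluated on $h$ is affine in $\nu$, positive at $0$ and zero at $\Omega$, which proves (c).

We now take an integer step, $m=1$. Then $\Omega[p]=V=n\omega$, so (a) applies to every matrix $A_j=A[p,j\omega]$ with $j<n$. By Eq. (7), $f_1$ has mean $1$, the other $f_j$ have mean zero, and

$$A_1\Pi f_1=b\equiv-\Pi p\succeq0,\qquad A_jf_j=\Pi Q_j\quad(2\le j<n).\tag{13}$$

By induction $f_j\succeq0$ for all $j<n$. Because $f_1$ has mean $1$, we also have $\Pi Q_j\succeq\Pi f_{j-1}$ for $2\le j\le n$. Let $h$ be the null vector of $A[p,V]$, and put
$$(h,f)=\sum_{r\ne0}\hat h(r)\hat f(r)=\frac1{2\pi}\int_0^Te^{iVt}f\,dt.$$
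Then $(h,b)=2q/(1+q^2)$, and for $n\ge2$ Eq. (10) becomes

$$C_{n,1}=\frac{2V}{(2\omega)^n}\,(h,Q_n).\tag{14}$$

For any $f\succeq0$ of zero mean, (b) gives
$$(h,A_jf)=(j\omega-V)\sum_{r\ne0}\frac{\hat h(r)\hat f(r)}r\le(n-j)\,\omega\,(h,f).$$
Applied to Eq. (13), this yields $(h,f_1)\ge(h,b)/[(n-1)\omega]$ and $(h,f_j)\ge(h,f_{j-1})/[(n-j)\omega]$. Since $(h,Q_n)\ge(h,f_{n-1})$, we obtain

$$C_{n,1}\ \ge\ \frac1{n!\,(2\omega^2)^n}\,\frac{4V^2q}{1+q^2}\ >\ 0,\tag{15}$$

which holds with equality for $n=1$. This is our main result. *For every integer step and every $\omega>0$, the threshold at sufficiently small damping is given by Eqs. (5) and (10), and a stable zero-bias state exists just above it. In particular,*

$$\gamma_{thr}\le2\omega^2\left[\frac{n!\,\alpha E(k)}{\pi kV^2}\,\frac{1+q^2}q\right]^{1/n}\left[1+O(\alpha^{2/n})\right].\tag{16}$$

The same positivity determines the threshold of high-order steps from the McCumber branch alone. *For any fixed voltage $V>0$, with $\omega=V/n$,*

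$$\lim_{n\to\infty}\ \lim_{\alpha\to0}\ \frac{\gamma_{thr}}{2\omega\,\alpha^{1/n}}=e^\Lambda,\qquad\Lambda=\frac1V\int_0^V\ln\,[I(V)-I(\nu)]\,d\nu .\tag{17}$$

By Eqs. (5) and (14), we must show that $n^{-1}\ln(h,Q_n)\to-\Lambda$. Put $s(\nu)=I(V)-I(\nu)$. Differentiating $I$ and $\Omega[p]$ with respect to the energy gives $I'=(\overline{p^{-1}})^3/\,\overline{p^{-3}}$, where bars denote means over $x$. Hence $0<I'<1$ at every positive voltage, and $s$ decreases to a simple zero at $V$.

For $0\le\sigma<s(0)$, let $p_\sigma$ be the profile (3) whose mean is $I(V)-\sigma$, so that $\Omega[p_{s(\nu)}]=\nu$. The difference $d_\sigma=p-p_\sigma$ has mean $\sigma$, and $pd_\sigma-d_\sigma^2/2$ is independent of $x$. Its Taylor coefficients in $d_\sigma=\sum_{l\ge1}\sigma^lf_l^0$ therefore obey Eq. (13) with $\omega=0$. It follows that $f_l^0\succeq0$, and that $f_l\to f_l^0$ uniformly as $n\to\infty$ with $l$ fixed. Pringsheim's theorem, applied to $d_\sigma(0)$, shows that the series converges in norm for all $\sigma<s(0)$.

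We begin with the lower bound on $(h,Q_n)$. Let $a_j=\hat f_j(-1)$. Dropping nonnegative terms in the rows of Eq. (13) gives
$$a_1\ge\hat b(1)/I(V),\qquad a_j\ge a_{j-1}/I(V),\qquad\hat f_j(r)\ge c(r)\,a_j\quad(r\ne0),$$
with $c(r)>0$ independent of $j$ and $n$.

Fix $\nu\in(0,V)$ and $\sigma\in(s(\nu),s(0))$. By (c), the form of $A[p_\sigma,\nu]$ takes a negative value. For large $L$ it still does so when $p_\sigma$ is replaced by $p-\sum_{l\le L}\sigma^lf_l^0$ and the indices are restricted to $|r|\le L$. By the Perron–Frobenius theorem, this finite matrix has an eigenvector $v$ with positive entries and negative eigenvalue. For large $n$, and $j\omega$ in a fixed neighborhood of $\nu$, we then have

$$A_jv\preceq\Pi\sum_{l\le L}\sigma^lf_l\,v .\tag{18}$$

The components with $|r|\le L$ satisfy this by continuity. In the others the left side is negative.

For $j>2L$ we have $Q_j\succeq\sum_{l\le L}f_lf_{j-l}$. By (a) and Eq. (18), an inequality $f_j\succeq c\,\sigma^{-j}v$ that holds for $L$ consecutive indices therefore persists while $j\omega$ remains in the neighborhood. The elementary bounds above start this induction at any index $j'$ there. Thus $a_j\ge c'\sigma^{j'-j}a_{j'}$ for $j\ge j'$ in the neighborhood, with $c'>0$ independent of $n$.

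Now cover $[\kappa,V-\kappa]$ by finitely many such neighborhoods, with $\sigma\le(1+\kappa)s$ on each. Use $a_j\ge a_{j-1}/I(V)$ for the remaining $O(\kappa n)$ indices. Since $(h,Q_n)\ge\hat h(-1)a_{n-1}$, letting $n\to\infty$ and then $\kappa\to0$ gives $\liminf n^{-1}\ln(h,Q_n)\ge-\Lambda$.

For the upper bound, fix $0<\kappa<V/4$ and a much smaller $\delta<\epsilon$ that divides $V-\kappa$. Group the indices with $j\omega\le V-\kappa$ into blocks $(\beta-1)\delta<j\omega\le\beta\delta$. We first claim that, for $0<\sigma<s(0)-\delta$,

$$F_J\equiv\sum_{j\le J}\sigma^jf_j\ \preceq\ D\equiv d_{\sigma+\delta}-\delta\qquad(J\omega\le\delta).\tag{19}$$

Indeed, $j\omega/r\ge-\delta$ in the first block, so Eq. (13) gives $\Pi[(p-\delta)F_J]\preceq\frac12\Pi F_{J-1}^2$. On the other hand, $\Pi[(p-\delta)D]=\frac12\Pi D^2+\delta b$. Both $F_J$ and $D$ have mean $\sigma$. Hence
$$A[p-\delta,0]\,(D-F_J)\succeq\tfrac12\Pi(D^2-F_{J-1}^2),$$
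and Eq. (19) follows from (a) by induction, starting from $F_0=0$.

Next we introduce weights $W_j=\rho_1\cdots\rho_j$, with $W_0=1$. In block $\beta$ we take $\rho_j=\sigma_\beta\equiv s(\beta\delta)-2\delta$, and we choose $\delta$ so small that $\sigma_\beta\ge s(\beta\delta)/2$. For $j\omega>V-\kappa$ we take $\rho_j=c_0(n-j)/n$. For a small $c_0$, independent of $\kappa$ and $\delta$, the $\rho_j$ are nonincreasing. Therefore $W_j\le W_lW_{j-l}$.

Let $\Phi_\beta$ be the sum of $W_jf_j$ over block $\beta$. Eq. (19) gives $\|\Phi_1\|\le\epsilon$. Applied with $\sigma=\sigma_1+\delta$, it also shows that the part of $\Phi_1$ with $j\omega>\delta/2$ tends to zero as $n\to\infty$. We show by induction that $\|\Phi_\beta\|\to0$ for $\beta\ge2$.

For $j$ in block $\beta$, use $Q_j\preceq\sum_{l\le j/2}f_lf_{j-l}$, where $l$ always lies in an earlier block. Multiply by $W_j$ and sum over the block. The terms in which $j-l$ also lies in an earlier block have total norm $o(1)$, because $(j-l)\omega>\delta/2$. In the other terms $W_j=\sigma_\beta^lW_{j-l}$, so by Eq. (19) their sum is at most
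$$(d_{\sigma_\beta+\delta}-\delta+\Phi_2+\dots+\Phi_{\beta-1})\,\Phi_\beta .$$
Since $j\omega/r\ge\beta\delta/r-\delta$, Eq. (13) now gives

$$A[p_{\sigma_\beta+\delta},\beta\delta]\,\Phi_\beta\preceq\Pi Z,\qquad Z\succeq0,\qquad\|Z\|=o(1)\,(1+\|\Phi_\beta\|).\tag{20}$$

This matrix is independent of $n$, and (a) applies to it because $\sigma_\beta+\delta<s(\beta\delta)$. Hence $\|\Phi_\beta\|\to0$. For large $n$, the sum of $W_j\|f_j\|$ over all blocks is therefore at most $2\epsilon$.

It remains to treat $V-\kappa<j\omega\le V$. We have $W_{j-1}\le W_{l-1}W_{j-l}$, and $\rho_l\ge s(3V/4)/2$ for $l\le n/2$. Thus
$$W_{j-1}\|Q_j\|\le\frac{4\epsilon}{s(3V/4)}\,\max_{l<j}W_l\|f_l\|.$$
If $c_0\le s(3V/4)/8$, Eq. (12) shows that $W_j\|f_j\|$ does not exceed this maximum for $j<n$. Hence $W_{n-1}\|Q_n\|$ is bounded. Finally, $n^{-1}\ln W_{n-1}$ tends to $\Lambda$ when $n\to\infty$, $\delta\to0$ and $\kappa\to0$, in that order. This completes the proof of Eq. (17).

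We can now compare these results with the Bessel-function criterion [3,4],
$$J_n\!\left(\gamma\big/\omega\sqrt{\omega^2+\alpha^2}\right)=\alpha I(V).$$
At weak damping it has the leading form of Eq. (5), with $C_{n,1}$ replaced by $1/[n!(2\omega^2)^n]$. It would give $V/e$ for the limit in Eq. (17). Since $I'<1$, the true value $e^\Lambda$ is strictly smaller at every voltage. Raising the step number at fixed voltage therefore does not make the Bessel estimate exact.

For a fixed step $n/m$, consider first high frequency. In Eq. (2) put $\alpha=\tilde y=0$, $\theta=Vt$, $x=\theta+iv$, $Y=y/\omega$ and $\mu=V^{-2}$. This gives

$$v=Ye^{im\theta/n}-\mu\,\mathcal D\sinh(v-i\theta),\qquad iG=\langle\sinh(v-i\theta)\rangle,\tag{21}$$

where $\mathcal D$ deletes the mean and divides each harmonic by the square of its frequency. The solution is analytic in $(\mu,Y)$ near zero, and the coefficient of $Y^n$ in $iG$ is $\frac12(2\omega^2)^nC_{n,m}$.

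A term of order $\mu^{l-1}Y^n$ in $\sinh(v-i\theta)$ contains $e^{im\theta}$ and $l$ factors $e^{\pm i\theta}$. Its mean vanishes if $l<m$, and for $l=m$ it survives only if all these factors are $e^{-i\theta}$. At that order we may replace $\sinh(v-i\theta)$ by $\frac12e^{v-i\theta}$. The expansion in $Y$ and $-\mu$ then has nonnegative coefficients. The coefficient we need is nonzero, since the terms $Ye^{im\theta/n}-\frac12\mu e^{-i\theta}$ of $v$ already contribute to it. Hence

$$C_{n,m}\sim(-1)^{m-1}\frac{c_{n,m}}{(2\omega^2)^n\,V^{2m-2}}\qquad(\omega\to\infty),\tag{22}$$

with $c_{n,m}>0$ and $c_{n,1}=1/n!$. The Bessel value is thus recovered at high frequency. Since $4V^2q\to1$, the bound (15) is asymptotically exact there.

At low frequency we use Eq. (8), with $n\ge2$. Put $B=\pi\omega/\sin(\pi m/n)$ and write
$$pf_j=B^j\epsilon^{2-2j}w_j,\qquad Q_j=B^j\epsilon^{2-2j}\tilde Q_j,\qquad\tilde Q_j=\frac{\epsilon^2}{2p^2}\sum_{l=1}^{j-1}w_lw_{j-l}.$$
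As $\omega\to0$ we have $\epsilon^2\sim64e^{-T}$ and $x_0/\epsilon\to\sinh t$, so $\epsilon^2/p^2\to\operatorname{sech}^2t$. For $|t|\le T/2$, the inequality $|x_0|\ge\epsilon|t|$ gives the integrable bound $\epsilon^2/p^2\le(1+4t^2/\pi^2)^{-1}$.

In Eq. (8) for $j=1$, the measure $p(t-\tau)\,d\tau$ has mass $2\pi$ and, for fixed $t$, concentrates at $\tau=T/2+O(1)$. Hence $|w_1|\le1$, and $w_1\to1$ pointwise. For $j\ge2$, induction gives $w_j=\tilde Q_j+O(\omega)$ uniformly, with $w_j$ bounded. It follows that
$$\tilde Q_j\to\frac{(2j-3)!!}{j!}\operatorname{sech}^{2j-2}t,$$
the numerical factors being the Taylor coefficients of $1-\sqrt{1-2z}$. For $j=n$ the integral of this limit is $2^{n-1}/[n(n-1)]$. Dominated convergence in Eq. (10), taken over $|t|\le T/2$, gives

$$C_{n,m}\sim\frac{\omega}{2\pi(n-1)}\left[\frac{\pi}{\sin(\pi m/n)}\right]^n\left[\frac{e^{2\pi m/n\omega}}{64}\right]^{n-1}\qquad(\omega\to0).\tag{23}$$

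On a superharmonic step, the Bessel criterion therefore overestimates the coefficient of $\alpha^{1/n}$ by the factor $\exp[2\pi(n-1)/n^2\omega]$, up to a constant and a power of $\omega$.

Eqs. (22) and (23) also show that Eq. (15) has no counterpart for general fractional steps. The coefficient $C_{n,m}$ is real and continuous in $\omega$. Its two limiting signs differ when $n\ge3$ is odd and $m+\lfloor m/n\rfloor$ is even. *Each such step, including every half-integer step $3/2,5/2,\dots$, therefore has a frequency at which $C_{n,m}=0$.* At that frequency Eq. (6) applies, and $\gamma_{thr}/\alpha^{1/n}\to\infty$ as $\alpha\to0$.

The reduction to Eq. (4) belongs to the theory of Chow and Hale [5]. Gentile, Bartuccelli and Deane [6] extended that theory to a vanishing first-order Melnikov function, with a threshold exponent that is left undetermined and may be infinite. Related studies treat the pendulum with oscillating support [9] and area-preserving maps with drift [10]. For Eq. (1) itself, Rasmussen *et al.* [11] obtained the next correction to the Bessel formula by high-frequency averaging. The positivity used in Eq. (21) is of the kind known for the semistandard map [12], and Eq. (17) is a classical analogue of Keldysh's multiphoton exponent [13]. The new ingredient here is the sign structure of Eq. (13), which holds at all frequencies.

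That structure is not special to a sinusoidal current-phase relation. Suppose the junction energy $U(x)$ is even and analytic, with $\hat U(r)\ge0$ for $r\ne0$ and $\hat U(1)>0$. The rotation profile $p=\sqrt{2(H-U)}$ at energy $H>U(0)$ is again admissible. The proofs of Eqs. (5) and (15) then apply unchanged, with $4E/\pi k$ replaced by the mean of $p$ and $2q/(1+q^2)$ by $(h,b)>0$. This covers the zero-temperature energy $-\sum_i\sqrt{1-\mathcal T_i\cos^2(x/2)}$ of a short junction with channel transparencies $0<\mathcal T_i<1$ [14].

The scope of these results is weak damping. The range of $\alpha$ in which Eq. (5) holds depends on the step and on the frequency, and we have not estimated it or tested it numerically. In Eqs. (17), (22) and (23) the limit $\alpha\to0$ is taken first. The stability proved above is local, so it does not exclude coexisting attractors or determine the lifetime of the locked state under thermal noise.
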